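\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def \N {\mathbb N}
\def \Z {\mathbb Z}
\def \R {\mathbb R}
\def \T {\mathbb T}
\def \E {\mathbb E}
\def \F {\mathcal F}
\def \G {\mathcal G}
\def \J {\mathcal J}
\def \LL {\mathcal L}
\def \RR {\mathcal R}
\def \ep {\epsilon}

\begin{document}

\title{Exceptional sets in the higher order Bohr problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Shao and Ye proved that the common differences of the $(d+1)$-term
progressions in a syndetic set contain a Nil$_d$ Bohr$_0$-set, apart from
an exceptional set of density zero. Alweiss showed that for $d\ge 2$
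exceptions cannot be avoided. The size and the structure of the exceptional
set are studied in this paper.

It is proved that for every $d\ge2$ the density of the exceptional set may
tend to zero as slowly as one wishes. This happens simultaneously inside all
Nil Bohr$_0$-sets of all steps, and it persists when one also imposes an
arbitrary recurrence condition for $d-1$ commuting measure preserving
transformations. Both the rate and the number $d-1$ are optimal. Moreover,
the Nil Bohr$_0$-sets can be replaced by any collection of polynomial
complexity. It is also shown that the example of Alweiss is a set of
measurable recurrence, which answers a question of Green. The case $d=1$,
Katznelson's question, is left open.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the extent to which Nil Bohr$_0$-sets describe the
common differences of progressions in a syndetic set. We first recall the
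problem and what is known about it, and then state the results.

\subsection{Higher order Bohr problem}

For $S\subset\Z$ and $d\in\N=\{1,2,\ldots\}$ put
$$C_d(S)=\{n\in\Z: S\cap(S-n)\cap\ldots\cap(S-dn)\neq\emptyset\}.$$
If $(X,T)$ is a minimal system and $U\subset X$ is open and non-empty, put
$$C_d(U)=\{n\in\Z: U\cap T^{-n}U\cap\ldots\cap T^{-dn}U\neq\emptyset\}.$$
The sets $C_d(S)$ with $S$ syndetic and the sets $C_d(U)$ generate the same
family. A set meeting all of them is a set of {\em $d$-topological
recurrence}.

A {\em Nil$_s$ Bohr$_0$-set} is a subset of $\Z$ containing the return times
of a point of an $s$-step nilsystem to one of its neighborhoods. As in
\cite{HSY}, we write $\F_{s,0}$ for the family of these sets, and
$\F_{\infty,0}=\bigcup_s\F_{s,0}$. Huang, Shao and Ye asked whether the sets
$C_d(U)$ generate exactly $\F_{d,0}$. For $d=1$ this is known as
Katznelson's question, see \cite{Ka,GKR}. Their main theorem is the
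following. Its second part rests on the work of Bergelson, Host and Kra
\cite{BHK}, and is due to Veech \cite{V} when $d=1$.

\begin{thm}[{\cite[Theorem A]{HSY}}]\label{HSY}
Let $d\in\N$.
\begin{enumerate}
\item Each $B\in\F_{d,0}$ contains a set of the form $C_d(U)$.
\item For each set $C_d(U)$ there is $B\in\F_{d,0}$ such that
$B\setminus C_d(U)$ has zero upper Banach density.
\end{enumerate}
\end{thm}

A counterpart of (1) for two colors and long progressions was obtained by
Alweiss and Farhangi \cite{AF}. Concerning (2), Alweiss \cite{Al}
constructed a set which meets every member of $\F_{\infty,0}$ and is not a
set of $2$-topological recurrence. So for $d\ge 2$ the {\em exceptional set}
$B\setminus C_d(U)$ cannot always be made empty. Green \cite{Gr} gave an
exposition of this example, together with a proof that it is a set of
$1$-topological recurrence, and asked whether it is a set of measurable
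recurrence.

These results leave room for three possible improvements of
Theorem \ref{HSY}(2).

\medskip
\noindent{\bf Problem I:} {\em Can $B$ be chosen so that the density of the
exceptional set tends to zero at some definite rate?}

\medskip
\noindent{\bf Problem II:} {\em Do the nilsystems account for everything
that is new at order $d$? That is, does $C_d(U)$ always contain a set
$B\cap C_{d-1}(U')$, with $B\in\F_{\infty,0}$ and $U'$ a non-empty open
subset of some minimal system?}

\medskip
\noindent{\bf Problem III:} {\em Can the exceptional set be removed by adding
to the Nil Bohr$_0$-sets some other sets which depend on few parameters?}

\medskip

We will see that all three answers are negative for every $d\ge2$.

\subsection{Main results on the exceptional set}

Write $[N]=\{1,\ldots,N\}$. Let $T_1,\ldots,T_\ell$ be commuting invertible
measure preserving transformations of a probability space
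$(Y,\mathcal Y,\mu)$. For $A\in\mathcal Y$ set
$$I_A(n)=\mu(A\cap T_1^{-n}A\cap\ldots\cap T_\ell^{-n}A).$$
Let $\RR_\ell$ be the collection of all sets $\{n\in\Z:I_A(n)>0\}$ obtained
in this way with $\mu(A)>0$. By the Furstenberg correspondence principle,
$C_\ell(S)$ contains a member of $\RR_\ell$ whenever $S$ has positive upper
Banach density.

\medskip
\noindent{\bf Theorem A:} {\em Let $d\ge2$ and let $\omega:\N\to(0,\infty)$
tend to infinity. Then there are a minimal system $(X,T)$ and a non-empty
open set $U\subset X$ such that, for every $B\in\F_{\infty,0}$ and every
$R\in\RR_{d-1}$,
\begin{equation}\label{rate}
\big|(B\cap R\cap[N])\setminus C_d(U)\big|\ \ge\ \frac{N}{\omega(N)}
\quad\text{for all sufficiently large }N.
\end{equation}}

Theorem A is optimal in two respects. By Theorem \ref{HSY}(2), the right side
of \eqref{rate} cannot be replaced by $cN$, even with $c>0$ depending on $B$
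and $R$. Also $\RR_{d-1}$ cannot be replaced by $\RR_d$, since $C_d(U)$
itself belongs to $\RR_d$.

Take $S=\{n:T^nx\in U\}$ for some $x\in X$. Then $S$ is syndetic and
$C_d(S)\subset C_d(U)$, so Theorem A holds for syndetic sets as well. In
terms of recurrence it gives a set $E=\N\setminus C_d(U)$ which is not a set
of $d$-topological recurrence, although $E\cap B$ is a set of measurable
$(d-1)$-recurrence for every $B\in\F_{\infty,0}$.

\begin{rem}
Sets of $(d-1)$-recurrence which are not sets of $d$-recurrence were
constructed by Frantzikinakis, Lesigne and Wierdl \cite{FLW}. Their sets miss
a Nil$_d$ Bohr$_0$-set. The union of such a set with that of Alweiss meets
each $B$ and each $C_{d-1}(U')$ separately. Problem II asks about the
intersections $B\cap C_{d-1}(U')$, and this union gives no information on
them.
\end{rem}

The only property of nilsystems that we need, apart from recurrence, is that
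there are few of them. To make this precise, call $B\subset\Z$ an
{\em IP$_r^*$-set} if for all $p_1,\ldots,p_r\in\N$ (not necessarily
distinct) there is a non-empty $\alpha\subset[r]$ with
$\sum_{j\in\alpha}p_j\in B$.

\begin{de}\label{lists}
Let $\G$ be a collection of subsets of $\Z$. A {\em system of lists} for $\G$
consists of finite collections $\LL_{k,N}$ of IP$_k^*$-sets, for $k\ge1$ and
$N\ge2$, with the following property. For each $B\in\G$ there is $k_0$ such
that, for all $k\ge k_0$ and $N\ge 2$, some $B'\in\LL_{k,N}$ satisfies
$B'\cap[N]\subset B$. We say that $\G$ has {\em polynomial complexity} if it
has a system of lists with $|\LL_{k,N}|\le N^k$ for all $k$ and $N$.
\end{de}

The family $\F_{\infty,0}$ has polynomial complexity
(Proposition \ref{nil}). Hence Theorem A is a special case of the next result.

\medskip
\noindent{\bf Theorem B:} {\em Let $d\ge2$ and let $\G$ be a collection of
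subsets of $\Z$.
\begin{enumerate}
\item If $\G$ has polynomial complexity, then Theorem A holds with $\G$ in
place of $\F_{\infty,0}$.
\item Suppose only that $\G$ has a system of lists with
$|\LL_{k,N}|\le\exp\big(o((\log N)^d)\big)$ as $N\to\infty$, for each fixed
$k$. Then there are a minimal system $(X,T)$ and a non-empty open set
$U\subset X$ such that $(B\cap R)\setminus C_d(U)$ is infinite for all
$B\in\G$ and $R\in\RR_{d-1}$.
\end{enumerate}}

\subsection{Main result on the example of Alweiss}

We use the form of the example given in \cite{Gr}. Let $\|x\|$ be the
distance from $x$ to the nearest integer, and let $\delta=1/200$. Take reals
$\alpha_1,\alpha_2,\ldots\in(0,1)$ and $N_1,N_2,\ldots\in\N$ such that for
each $m$:
\begin{enumerate}
\item[(a)] $\{(n\alpha_1,\ldots,n\alpha_m):n\in[N_m]\}$ is $1/m$-dense in
$\T^m$ for the sup metric;
\item[(b)] $\alpha_{m+1}<\alpha_m/2$ and $\alpha_{m+1}<\delta/(10N_m)$.
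\end{enumerate}
The parameters constructed in \cite[Section 3]{Gr} have these properties. Let
$S_{\rm Al}$ be the set of $n\in\N$ such that for some $i$
\begin{equation}\label{Al}
\|n\alpha_i-\tfrac12\|\le\delta,\qquad
\|n\alpha_j\|\le\delta\ \text{ for all }j\neq i,\qquad
\sum_{j\neq i}\|n\alpha_j\|<4.
\end{equation}
The question at the end of \cite{Gr} has a positive answer.

\medskip
\noindent{\bf Theorem C:} {\em $S_{\rm Al}$ is a set of measurable
recurrence, i.e. it meets every member of $\RR_1$.}

\subsection{Ideas of the proofs and related work}

Two earlier ideas lie behind Theorem B. From Alweiss \cite{Al} we take the
idea of coloring by a sum of many terms, only one of which matters for a given
common difference. Bri\"et and Green \cite{BG} played polynomial functions of
digits, with random coefficients, against the small entropy of nilsequences
(see also \cite{Alt}), and obtained correlation sequences that are not
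approximable by nilsequences.

Here the differences have $d-1$ short non-zero digits and one long digit. The
positions of the short digits select one of many independent random
coefficients. The long digit produces many differences, and makes each
coefficient fail with very small probability. A bounded number of shifts
removes all carries, so that every progression is controlled, and not just a
positive proportion of them. Theorem C is independent of this construction and
comes from an isoperimetric estimate on the torus.

\subsection{Further questions}

We do not settle the case $d=1$. With $m$ short digits our construction has
$\binom m{d-1}$ random coefficients. For $d=1$ this is a single coefficient,
which is not enough to handle all Bohr$_0$-sets. The following two questions
also remain.

\medskip
\noindent{\bf Question 1:} {\em Let $d\ge2$. Does $C_d(U)$ always contain a
translate of a member of $\F_{\infty,0}$?}

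\medskip
\noindent{\bf Question 2:} {\em Can $(\log N)^d$ be replaced by a function of
faster growth in Theorem B(2)?}

\subsection{Organization of the paper}

Section \ref{s-pre} collects facts on IP$_r^*$-sets and shows that
$\F_{\infty,0}$ has polynomial complexity. In Section \ref{s-block} we define
finite random sets, called blocks, and prove that they meet the sets
$B\cap R$. In Section \ref{s-color} we color $\Z$ so as to avoid infinitely
many blocks at once. Theorems A and B are proved in Section \ref{s-AB}, and
Theorem C in Section \ref{s-C}.

\section{Preliminaries}\label{s-pre}

The facts in this section are essentially known. We give proofs because we need
them in a uniform form.

\subsection{IP$_r^*$-sets}

Note that an IP$_r^*$-set is also an IP$_{r+1}^*$-set.

\begin{lem}\label{inter}
For each $r$ there is $r'$ such that the intersection of any two
IP$_r^*$-sets is an IP$_{r'}^*$-set.
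\end{lem}

\begin{proof}
By the finite unions theorem \cite{GRS} there is $r'$ such that, for every
$2$-coloring of the non-empty subsets of $[r']$, one can find $r$ disjoint
non-empty subsets all of whose non-empty unions have the same color. Let
$B_1,B_2$ be IP$_r^*$-sets and $p_1,\ldots,p_{r'}\in\N$. Color $\alpha$
according to whether $\sum_{j\in\alpha}p_j\in B_1$. Among the sums given by
the monochromatic unions one lies in $B_1$, hence all do. One of them lies in
$B_2$.
\end{proof}

\begin{lem}\label{box}
Let $B$ be an IP$_r^*$-set and let $\pi:\Z^2\to\Z$ be a homomorphism with
$\pi(\N^2)\subset\N$. If $L,W\ge r$, then
$$|\{v\in[L]\times[W]:\pi(v)\in B\}|\ge 2^{-r}(2r)^{-2}LW.$$
\end{lem}

\begin{proof}
Let $h$ be the number on the left. Choose $v_1,\ldots,v_r$ independently and
uniformly from $P'=[\lfloor L/r\rfloor]\times[\lfloor W/r\rfloor]$. Each
non-empty subsum lies in $[L]\times[W]$ and takes any given value with
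probability at most $1/|P'|$. Some subsum is always mapped into $B$. Thus
$1\le 2^rh/|P'|$, and it remains to note that $|P'|\ge LW/(2r)^2$.
\end{proof}

The next lemma is a form of the IP Szemer\'edi theorem of Furstenberg and
Katznelson \cite{FK85}.

\begin{lem}\label{FK}
For $\ell\in\N$ and $\gamma>0$ there are $r\in\N$ and $c>0$ such that
$\{n:I_A(n)\ge c\}$ is an IP$_r^*$-set, for any $\ell$ commuting
transformations and any $A$ with $\mu(A)\ge\gamma$.
\end{lem}

\begin{proof}
By the density Hales--Jewett theorem \cite{FK91} there is $r$ such that every
subset of $\{0,\ldots,\ell\}^r$ of density at least $\gamma/2$ contains a
combinatorial line. Let $p_1,\ldots,p_r\in\N$. Put $T_0={\rm id}$, and
$T_\sigma=\prod_{j=1}^rT_{\sigma_j}^{p_j}$ for
$\sigma\in\{0,\ldots,\ell\}^r$. The points $y$ for which
$\{\sigma:T_\sigma y\in A\}$ has density at least $\gamma/2$ form a set of
measure at least $\gamma/2$. There are at most $(\ell+2)^r$ lines, so some line
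$\sigma^{(0)},\ldots,\sigma^{(\ell)}$ satisfies
$$\mu\Big(\bigcap_{i=0}^\ell T_{\sigma^{(i)}}^{-1}A\Big)\ge
c:=\tfrac{\gamma}{2}(\ell+2)^{-r}.$$
Let $n$ be the sum of the $p_j$ over the variable positions of this line. Then
$T_{\sigma^{(i)}}=T_i^nT_{\sigma^{(0)}}$, and hence $I_A(n)\ge c$.
\end{proof}

An invariant measure of a minimal system has full support. So
Theorem \ref{HSY}(1) and Lemma \ref{FK}, applied with $T_i=T^i$, show that each
member of $\F_{\infty,0}$ is an IP$_r^*$-set for some $r$. See \cite{BL} for a
direct proof.

\subsection{The complexity of Nil Bohr$_0$-sets}

\begin{prop}\label{nil}
$\F_{\infty,0}$ has polynomial complexity.
\end{prop}

\begin{proof}
By \cite[Section 3.1]{HSY}, each member of $\F_{\infty,0}$ contains a set
$\{n:a^n\Gamma\in O\}$, where $G$ is a connected, simply connected nilpotent
Lie group, $\Gamma$ is a cocompact lattice, $a\in G$, and $O$ is a
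neighborhood of the identity coset in $G/\Gamma$. Up to isomorphism there are
only countably many pairs $(G,\Gamma)$, since such a pair is determined by the
finitely presented group $\Gamma$ \cite{M}. For each pair fix a Euclidean norm
on the Lie algebra $\mathfrak g$. For $\xi\in\mathfrak g$ and $q\in\N$ put
$V_q=\{\exp\zeta:|\zeta|<1/q\}$ and
$$B'(\xi,q)=\{n:\exp(n\xi)\in V_q\Gamma\},\qquad
B(\xi,q)=\{n:\exp(n\xi)\in V_qV_q\Gamma\}.$$

Call $\tau=(G,\Gamma,q,r)$, with $q,r\in\N$, a type. Let $\Xi_\tau$ be the set
of $\xi\in\mathfrak g$ such that $|\xi|\le r$ and $B'(\xi,q)$ is an
IP$_r^*$-set. Every $B'(\xi,q)$ belongs to $\F_{\infty,0}$, so it is an
IP$_r^*$-set for large $r$. Therefore every member of $\F_{\infty,0}$ contains
$B(\xi,q)$ for some type $\tau$ and some $\xi\in\Xi_\tau$.

Fix $\tau$. By the Campbell--Baker--Hausdorff formula,
$\log(\exp\zeta\,\exp(-\zeta'))$ is a polynomial in $(\zeta,\zeta')$, and it
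vanishes for $\zeta=\zeta'$. Hence there is $C$ such that
$$\big|\log\big(\exp(n\xi)\exp(-n\xi')\big)\big|\le CN^C|\xi-\xi'|
\qquad(\xi,\xi'\in\Xi_\tau,\ n\in[N]).$$
If $|\xi-\xi'|<\ep_N:=(qCN^C)^{-1}$, it follows that
$B'(\xi',q)\cap[N]\subset B(\xi,q)$. Let $\LL^\tau_N$ consist of the sets
$B'(\xi',q)$, where $\xi'$ runs through a maximal $\ep_N$-separated subset of
$\Xi_\tau$. Comparing volumes, we find $C_\tau$ such that
$|\LL^\tau_N|\le N^{C_\tau}$ for all $N\ge2$.

Enumerate the types as $\tau_1,\tau_2,\ldots$, and let $r_i$ be the last entry
of $\tau_i$. Let $\LL_{k,N}$ be the union of the $\LL^{\tau_i}_N$ over all $i$
with $r_i\le k$ and $C_{\tau_i}+i\le k$. This is a system of lists for
$\F_{\infty,0}$, and $|\LL_{k,N}|\le\sum_{i\ge1}N^{k-i}\le N^k$.
\end{proof}

\section{Random blocks}\label{s-block}

From now until the end of Section \ref{s-AB}, $d\ge2$ is fixed and $K=2d+2$.
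We write $e(x)=e^{2\pi ix}$, and $\E$ denotes an average over a finite set.
Let $\RR_{d-1,k}$ consist of the members of $\RR_{d-1}$ which arise from a set
$A$ with $\mu(A)\ge1/k$.

\subsection{One random coefficient}

The first lemma says that a fixed bounded function, multiplied by a random
phase of degree $d$, is almost orthogonal to all correlation sequences of
$d-1$ transformations. It is important that the bad set $Z$ does not depend on
the transformations. The bound of a correlation by a uniformity norm in Step 1
is standard, compare \cite{Fr}.

\begin{lem}\label{one}
Let $L,W\in\N$, $P=[L]\times[W]$ and $b:P\to[0,1]$. There is a Borel set
$Z\subset[0,1)$ of Lebesgue measure at most $L^2/W$ with the following
property. If $\beta\in[0,1)\setminus Z$, then
$$\Big|\E_{(t,w)\in P}\,b(t,w)\,e(\beta t^{d-1}w)\,I_A(\pi(t,w))\Big|
\le(2d+1)^{2d}(2/L)^{1/2^d}$$
for every homomorphism $\pi:\Z^2\to\Z$, all commuting transformations
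$T_1,\ldots,T_{d-1}$ and every measurable set $A$.
\end{lem}

\begin{proof}
Extend $b$ by zero to $\Z^2$. Put $p(t,w)=t^{d-1}w$,
$a_\beta=b\cdot e(\beta p)$, and $D=([-dL,dL]\times[-dW,dW])\cap\Z^2$. Define
$$\Theta(\beta)=\E_{v_1^0,v_1^1,\ldots,v_d^0,v_d^1\in D}
\prod_{\ep\in\{0,1\}^d}\mathcal C^{|\ep|}
a_\beta(v_1^{\ep_1}+\ldots+v_d^{\ep_d}),$$
where $\mathcal C$ is complex conjugation and $|\ep|=\ep_1+\ldots+\ep_d$.

\medskip
\noindent{\bf Step 1.} We show that
\begin{equation}\label{GCS}
\big|\E_{v\in P}\,a_\beta(v)I_A(\pi(v))\big|
\le(2d+1)^{2d}\,\Theta(\beta)^{1/2^d}.
\end{equation}
If $v,v_1,\ldots,v_{d-1}\in P$, then $v-v_1-\ldots-v_{d-1}\in D$. As
$a_\beta$ vanishes outside $P$, the average in \eqref{GCS} equals
\begin{equation}\label{lift}
\frac{|D|^d}{|P|^d}\,\E_{v_1,\ldots,v_d\in D}\,
a_\beta(v_1+\ldots+v_d)\,I_A(n_1+\ldots+n_d)\prod_{j<d}1_P(v_j),
\end{equation}
where $n_j=\pi(v_j)$. Note that $|D|/|P|\le(2d+1)^2$. Put $T_d={\rm id}$. Since
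$T_1^{-n_1}\cdots T_d^{-n_d}$ preserves $\mu$,
$$I_A(n_1+\ldots+n_d)=\int\prod_{j=1}^d
1_A\big(T_j^{n_1+\ldots+n_d}\,T_1^{-n_1}\cdots T_d^{-n_d}y\big)\,d\mu(y).$$
The $j$-th factor does not depend on $v_j$, and $\prod_{j<d}1_P(v_j)$ does not
depend on $v_d$. So for fixed $y$ the average in \eqref{lift} has the form
$\E\,a_\beta(v_1+\ldots+v_d)g_1\cdots g_d$, where $|g_j|\le1$ and $g_j$ does
not depend on $v_j$. Apply the Cauchy--Schwarz inequality $d$ times, the
$j$-th time doubling $v_j$ and removing $g_j$. This bounds the last average by
$\Theta(\beta)^{1/2^d}$. Integrating in $y$ we get \eqref{GCS}.

\medskip
\noindent{\bf Step 2.} We show that $\Theta(\beta)\le2/L$ outside a set of
measure at most $L^2/W$. Write $v_j^0-v_j^1=(t_j,w_j)$. As $p$ is homogeneous
of degree $d$,
$$\sum_{\ep\in\{0,1\}^d}(-1)^{|\ep|}p(v_1^{\ep_1}+\ldots+v_d^{\ep_d})
=(d-1)!\sum_{j=1}^dw_j\prod_{i\neq j}t_i=:\Lambda .$$
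Thus $\Theta(\beta)=\E\,H\,e(\beta\Lambda)$, where $0\le H\le1$ and $H$ does
not depend on $\beta$.

The variables $t_1,w_1,\ldots,t_d,w_d$ are independent. The event
$t_2\cdots t_d=0$ has probability at most $(d-1)/(2dL+1)\le1/L$. Hence
$\Theta(\beta)\le1/L+|\Phi(\beta)|$, where
$$\Phi(\beta)=\sum_{\lambda\in\Z}c_\lambda e(\lambda\beta),\qquad
0\le c_\lambda\le{\rm Prob}(\Lambda=\lambda,\ t_2\cdots t_d\neq0).$$
If $t_2\cdots t_d\neq0$ and all variables other than $w_1$ are fixed, then at
most one value of $w_1$ gives $\Lambda=\lambda$. So
$c_\lambda\le1/(2dW+1)\le1/W$. Also $\sum_\lambda c_\lambda\le1$, and
therefore
$$\int_0^1|\Phi(\beta)|^2\,d\beta=\sum_\lambda c_\lambda^2\le\frac1W.$$
It follows that $Z=\{\beta:|\Phi(\beta)|>1/L\}$ has measure at most $L^2/W$.
Together with \eqref{GCS} this proves the lemma.
\end{proof}

\subsection{Many random coefficients}

\begin{de}\label{block}
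Let $M,L,W\in\N$ and $m\ge d$. Put $Q=dKL$, and let $\J$ be the collection of
$(d-1)$-element subsets of $[m]$. For $J\in\J$ define a homomorphism
$\pi_J:\Z^2\to\Z$ by
$$\pi_J(t,w)=M\Big(t\sum_{i\in J}Q^{i-1}+wQ^m\Big).$$
The {\em block} with coefficients $\beta=(\beta_J)_{J\in\J}\in[0,1)^\J$ is
$$F(M,L,m,W,\beta)=\big\{\pi_J(t,w):J\in\J,\ t\in[L],\ w\in[W],\
\|\beta_Jt^{d-1}w\|>\tfrac16\big\}.$$
\end{de}

Since $L<Q$ and $J\neq\emptyset$, the map $\pi_J$ is injective on
$[L]\times\N$. The block increases with $W$, and
\begin{equation}\label{range}
F(M,L,m,W,\beta)\subset M\N\cap[2MQ^mW].
\end{equation}

\begin{prop}\label{hit}
For each $k\in\N$ there are $L=L(k)\in\N$ and $\eta=\eta(k)>0$ with the
following property. Let $M\in\N$, $m\ge d$, $W\ge L$, and let $B$ be an
IP$_k^*$-set. Then for all $\beta\in[0,1)^\J$ outside a Borel set of measure
at most $(L^2/W)^{\binom m{d-1}}$ one has
$$|F(M,L,m,W,\beta)\cap B\cap R|\ge\eta W\qquad
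\text{for every }R\in\RR_{d-1,k}.$$
\end{prop}

\begin{proof}
By Lemmas \ref{FK} and \ref{inter} there are $r$ and $c>0$, depending only on
$k$ and $d$, such that $B\cap\{n:I_A(n)\ge c\}$ is an IP$_r^*$-set for any
$d-1$ commuting transformations and any $A$ with $\mu(A)\ge1/k$. Put
$\gamma=c\,2^{-r}(2r)^{-2}$, and choose $L\ge r$ so that
$$(2d+1)^{2d}(2/L)^{1/2^d}\le\gamma/4.$$

Let $P=[L]\times[W]$. For $J\in\J$ let $Z_J$ be the set given by
Lemma \ref{one} for $b=1_B\circ\pi_J$. The product $\prod_{J\in\J}Z_J$ has
measure at most $(L^2/W)^{|\J|}$. Let $\beta$ lie outside this product, and fix
$J$ with $\beta_J\notin Z_J$.

Let $R=\{n:I_A(n)>0\}$ with $\mu(A)\ge1/k$, and put
$g=(1_B\cdot I_A)\circ\pi_J$. Lemma \ref{box} gives $\E_Pg\ge\gamma$. So by
Lemma \ref{one}
$$\E_{(t,w)\in P}\ g(t,w)\Big(\frac12-\cos(2\pi\beta_Jt^{d-1}w)\Big)
\ge\frac\gamma2-\frac\gamma4=\frac\gamma4.$$
The function being averaged is at most $3/2$. Hence it is positive at no fewer
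than $\gamma LW/6$ points. At such a point $g(t,w)>0$ and
$\|\beta_Jt^{d-1}w\|>1/6$, so $\pi_J(t,w)$ belongs to the block, to $B$ and to
$R$. As $\pi_J$ is injective on $P$, we may take $\eta=\gamma L/6$.
\end{proof}

\section{Digits and colorings}\label{s-color}

We say that a coloring of $\Z$ {\em avoids} a set $E\subset\N$ if no
progression $x,x+n,\ldots,x+dn$ with $n\in E$ is monochromatic. In this section
we avoid a union of blocks with a number of colors depending only on $d$.

\subsection{Removing the carries}

Let $q_1,\ldots,q_\nu$ be positive multiples of $K$. Put $P_1=1$ and
$P_{i+1}=q_iP_i$. The {\em digits} of $x\in\Z$ are the integers
$u_i(x)\in[0,q_i)$ determined by
$$x\equiv\sum_{i=1}^\nu u_i(x)P_i\pmod{P_{\nu+1}}.$$
Thus $u_i(x)=\lfloor q_i\{x/P_{i+1}\}\rfloor$, where $\{\cdot\}$ is the
fractional part. Define the integer
$$z=\frac{P_2+P_3+\ldots+P_{\nu+1}}{d+1}.$$

\begin{lem}\label{carry}
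Let $n=\sum_{i=1}^\nu a_iP_i$, where the $a_i$ are integers with
$0\le a_i\le q_i/(dK)$ and at most $d$ of them are non-zero. Then for each
$x\in\Z$ there is $\theta\in\{0,\ldots,d\}$ such that $y=x+\theta z$ satisfies
$$u_i(y+ln)=u_i(y)+la_i\qquad(1\le i\le\nu,\ 0\le l\le d).$$
\end{lem}

\begin{proof}
Call $\theta$ bad for $i$ if $\{(x+\theta z)/P_{i+1}\}\ge1-1/K$. If $\theta$ is
not bad for $i$, then $u_i(x+\theta z)+da_i<q_i$. So any $\theta$ which is bad
for no $i$ with $a_i\neq0$ has the required property. There are $d+1$ values of
$\theta$, and it suffices to show that at most one is bad for a given $i$.

For $h>i$ the number $P_{h+1}/((d+1)P_{i+1})$ is an integer. Hence
$z/P_{i+1}$ is congruent modulo $1$ to a number $\zeta$ with
$$\frac1{d+1}\le\zeta\le\frac{1+K^{-1}+K^{-2}+\ldots}{d+1}
\le\frac{1+1/(2d)}{d+1}.$$
For $1\le j\le d$ this gives $1/(d+1)\le j\zeta\le1-1/K$, so
$\|j\zeta\|\ge1/K$. But two points of $[1-1/K,1)$ are at distance less than
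$1/K$. So two different values of $\theta$ cannot both be bad for $i$.
\end{proof}

\subsection{Chains of blocks}

A sequence of blocks $F_j=F(M_j,L_j,m_j,W_j,\beta^{(j)})$, $j\ge1$, is called
a {\em chain} if
$$M_1=1,\qquad M_{j+1}=dKW_j\,Q_j^{m_j}M_j,\qquad\text{where }Q_j=dKL_j.$$

\begin{prop}\label{color}
The union of a chain is avoided by a coloring of $\Z$ with
$(3\cdot2^d)^{d+1}$ colors.
\end{prop}

\begin{proof}
By compactness it suffices to avoid $F_1\cup\ldots\cup F_s$ for each $s$. Use
the bases
$$\underbrace{Q_1,\ldots,Q_1}_{m_1},\ dKW_1,\ \ldots,\
\underbrace{Q_s,\ldots,Q_s}_{m_s},\ dKW_s.$$
In the $j$-th group, let $u_{j,i}(x)$ be the digit with place value
$M_jQ_j^{i-1}$ ($1\le i\le m_j$), and let $v_j(x)$ be the digit with place
value $M_jQ_j^{m_j}$. Define
$$f(x)=\frac1{d!}\sum_{j=1}^s\ \sum_{\substack{J\subset[m_j]\\ |J|=d-1}}
\beta^{(j)}_J\,v_j(x)\prod_{i\in J}u_{j,i}(x),\qquad
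\kappa(x)=\big\lfloor3\cdot2^d\{f(x)\}\big\rfloor .$$
Give $x$ the color $\big(\kappa(x),\kappa(x+z),\ldots,\kappa(x+dz)\big)$.

Suppose that $x,x+n,\ldots,x+dn$ is monochromatic with $n\in F_j$, $j\le s$.
Write $n=\pi_J(t,w)$ as in Definition \ref{block}. Then $n$ satisfies the
hypothesis of Lemma \ref{carry}, and we take $y$ from that lemma. For
$0\le l\le d$, passing from $y$ to $y+ln$ adds $lt$ to the digits $u_{j,i}$
with $i\in J$, adds $lw$ to $v_j$, and changes no other digit.

So on $\{0,\ldots,d\}$ each term of $f(y+ln)$ is a polynomial in $l$. The term
indexed by $(j,J)$ has degree at most $d$, and its coefficient of $l^d$ is
$\beta^{(j)}_Jt^{d-1}w/d!$. Every other term contains at most $d-1$ moving
digits, and so has degree at most $d-1$. Taking the $d$-th difference we get
$$\sum_{l=0}^d(-1)^{d-l}\binom dl f(y+ln)=\beta^{(j)}_Jt^{d-1}w.$$

On the other hand $\kappa(y+ln)$ does not depend on $l$. Hence, modulo $1$,
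all the numbers $f(y+ln)$ are within $1/(6\cdot2^d)$ of one point. The
coefficients on the left are integers with sum $0$, and their absolute values
have sum $2^d$. Therefore $\|\beta^{(j)}_Jt^{d-1}w\|\le1/6$, contrary to the
definition of $F_j$.
\end{proof}

\begin{lem}\label{minimal}
If $E\subset\N$ is avoided by a finite coloring, then there are a minimal
system $(X,T)$ and a non-empty open set $U\subset X$ with
$E\cap C_d(U)=\emptyset$.
\end{lem}

\begin{proof}
The colorings with the given set of colors that avoid $E$ form a non-empty
subshift. Let $X$ be a minimal subsystem and let $U$ be a non-empty cylinder
$\{\chi\in X:\chi(0)=a\}$. If $n\in C_d(U)$, then some $\chi\in X$ is constant
on $\{0,n,\ldots,dn\}$, so $n\notin E$.
\end{proof}

\section{The exceptional set: Proofs of Theorems A and B}\label{s-AB}

The $k$-th block will take care of the lists $\LL_{k,N}$ and of
$\RR_{d-1,k}$. We write $L_k=L(k)$, $\eta_k=\eta(k)$ and $Q_k=dKL_k$, with
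$L(k)$ and $\eta(k)$ as in Proposition \ref{hit}. We begin with Theorem B(2),
for which one chain is enough.

\subsection{Proof of Theorem B(2)}

Put $M_1=1$, and suppose that $M_k$ has been defined. For $m\ge d$ let
$W=Q_k^m$ and $N=2M_kQ_k^{2m}$. As $m\to\infty$ we have $\log N=O(m)$, so
$|\LL_{k,N}|\le\exp(o(m^d))$. Since $L_k\le Q_k$,
$$(L_k^2/W)^{\binom m{d-1}}\le Q_k^{-(m-2)\binom m{d-1}}\le\exp(-c\,m^d)$$
for some $c>0$ and all large $m$. Fix $m=m_k$ so large that
$$|\LL_{k,N}|\,(L_k^2/W)^{\binom m{d-1}}<1,$$
and let $W_k,N_k$ be the corresponding values of $W,N$. By
Proposition \ref{hit} there is $\beta^{(k)}$ such that the block
$F_k=F(M_k,L_k,m_k,W_k,\beta^{(k)})$ meets $B'\cap R$ for all
$B'\in\LL_{k,N_k}$ and $R\in\RR_{d-1,k}$. By \eqref{range},
$F_k\subset M_k\N\cap[N_k]$. Now put $M_{k+1}=dKW_kQ_k^{m_k}M_k$ and continue.

The blocks $F_k$ form a chain. By Proposition \ref{color} and
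Lemma \ref{minimal} their union is disjoint from some $C_d(U)$. If $B\in\G$
and $R\in\RR_{d-1}$, then $F_k$ meets $B\cap R$ for all large $k$. Since
$M_k\to\infty$, the set $(B\cap R)\setminus C_d(U)$ is infinite. \qed

\subsection{Proof of Theorem B(1)}

To obtain \eqref{rate} for all large $N$, each block has to stay in use until
the next one is dense enough. We arrange this with two interlaced chains.

Let $(\LL_{k,N})$ be a system of lists for $\G$ with $|\LL_{k,N}|\le N^k$. Put
$m_k=k+d+1$. Since $d\ge2$, we have $\binom{m_k}{d-1}\ge m_k\ge k+2$.

\medskip
\noindent{\bf Step 1.} Fix $k$ and $M$, and put
$W(N)=\lfloor N/(2MQ_k^{m_k})\rfloor$. We claim that there are $\beta$ and
$\rho>0$ such that for all large $N$
\begin{equation}\label{allN}
|F(M,L_k,m_k,W(N),\beta)\cap B'\cap R|\ge\rho N
\qquad(B'\in\LL_{k,N},\ R\in\RR_{d-1,k}).
\end{equation}
Indeed, take $\rho=\eta_k/(4MQ_k^{m_k})$. For large $N$ we have
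$W(N)\ge L_k$ and $\eta_kW(N)\ge\rho N$. By Proposition \ref{hit}, the $\beta$
for which \eqref{allN} fails then lie in a set of measure at most
$$N^k\big(L_k^2/W(N)\big)^{\binom{m_k}{d-1}}=O(N^{-2}).$$
By the Borel--Cantelli lemma almost every $\beta$ has the claimed property.
Note that the block in \eqref{allN} is contained in $[N]$, by \eqref{range}.

\medskip
\noindent{\bf Step 2.} Put $M_1=M_2=1$ and $N_0=1$. For $k=1,2,\ldots$ proceed
as follows. Apply Step 1 with $M=M_k$ to get $\beta^{(k)}$ and $\rho_k$. Choose
$N_k>N_{k-1}$ such that, for all $N\ge N_k$, \eqref{allN} holds and
$\omega(N)\ge1/\rho_k$. If $k\ge2$, put
$$W_{k-1}=N_k,\qquad M_{k+1}=dKW_{k-1}Q_{k-1}^{m_{k-1}}M_{k-1}.$$
This defines the blocks $F_k=F(M_k,L_k,m_k,W_k,\beta^{(k)})$ for all $k$. Let
$E$ be their union.

Both $F_1,F_3,F_5,\ldots$ and $F_2,F_4,F_6,\ldots$ are chains. The product of
the two colorings given by Proposition \ref{color} avoids $E$. So by
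Lemma \ref{minimal} there are a minimal system and a non-empty open set $U$
with $E\cap C_d(U)=\emptyset$.

Let $B\in\G$ and $R\in\RR_{d-1}$. Choose $k_0$ as in Definition \ref{lists},
and so large that $R\in\RR_{d-1,k_0}$. If $N\ge N_{k_0}$, then
$N_k\le N<N_{k+1}$ for some $k\ge k_0$. Take $B'\in\LL_{k,N}$ with
$B'\cap[N]\subset B$. Since $W(N)\le N<W_k$, the block in \eqref{allN} is
contained in $F_k\cap[N]$. Therefore
$$|E\cap B\cap R\cap[N]|\ge\rho_kN\ge N/\omega(N),$$
which proves \eqref{rate}. \qed

\subsection{Proof of Theorem A}

By Proposition \ref{nil}, Theorem B(1) applies to $\G=\F_{\infty,0}$. \qed

\begin{rem}
The system obtained is a subshift on at most $(3\cdot2^d)^{2d+2}$ symbols, and
$U$ is determined by one coordinate. The bound does not depend on $\omega$ or
on $\G$.
\end{rem}

\section{The example of Alweiss: Proof of Theorem C}\label{s-C}

We first prove a statement on the torus and then transfer it to $\Z$. The idea
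is that a function which is Lipschitz for a suitable norm has only boundedly
many large partial derivatives at each point. A large set avoiding the
differences in question would force too many of them.

\subsection{An estimate on the torus}

Let $\lambda$ be the Haar measure on $\T^m$ and $e_1,\ldots,e_m$ the standard
basis of $\R^m$.

\begin{lem}\label{torus}
Let $D\subset\T^m$ be a Borel set with $\lambda(D)>400/m$. Then there are
$y,y'\in D$, $i\in[m]$ and $b\in\R^m$ such that
$$y'-y=\tfrac12e_i+b\ \text{ in }\T^m,\qquad
\|b\|_\infty<\tfrac1{400},\qquad\|b\|_1<1.$$
\end{lem}

\begin{proof}
Suppose not. Let $\varrho$ be the metric on $\T^m$ induced by the norm
$\max\{400\|b\|_\infty,\|b\|_1\}$, and put
$$f(y)=\max\{0,\,1-\varrho(y,D)\}.$$
Then $f=1$ on $D$, and $f=0$ on $D+\frac12e_i$ for each $i$. Since $f$ is
$1$-Lipschitz for $\varrho$, it is differentiable almost everywhere by
Rademacher's theorem.

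If $J\subset[m]$ and $|J|\le400$, then every vector
$\frac1{400}\sum_{j\in J}\pm e_j$ has norm at most $1$. So
$\sum_{j\in J}|\partial_jf|\le400$ at each point of differentiability. In
particular fewer than $400$ indices $j$ satisfy $|\partial_jf|>1$ there. Taking
for $J$ the set of these indices, we get
\begin{equation}\label{grad}
\sum_{j=1}^m(|\partial_jf|-1)_+\le400\qquad\text{almost everywhere},
\end{equation}
where $x_+=\max\{x,0\}$.

Now let $y\in D$ and $i\in[m]$. The Lipschitz function $s\mapsto f(y+se_i)$ on
$\T$ takes both values $0$ and $1$, so its total variation is at least $2$.
Hence
$$\int_0^1\big(|\partial_if(y+se_i)|-1\big)_+\,ds\ge1 .$$
Integrating over $y$ gives
$\int_{\T^m}(|\partial_if|-1)_+\,d\lambda\ge\lambda(D)$. Summing over $i$ and
using \eqref{grad} we obtain $m\lambda(D)\le400$, a contradiction.
\end{proof}

\subsection{Proof of Theorem C}

Let $T$ be an invertible measure preserving transformation of a probability
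space $(X,\mathcal X,\mu)$, and let $\mu(A)>0$. Fix $m\ge800$ with
$\mu(A)>400/m$, and put $\alpha=(\alpha_1,\ldots,\alpha_m)$. By (a) there is a
Borel map $\nu:\T^m\to[N_m]$ such that $\nu(y)\alpha$ is within $1/m$ of $y$
in the sup metric. For $x\in X$ put
$$D_x=\{y\in\T^m:T^{\nu(y)}x\in A\}.$$
Then $\int\lambda(D_x)\,d\mu(x)=\mu(A)$, so the set
$X'=\{x:\lambda(D_x)>400/m\}$ has positive measure.

Let $x\in X'$. Take $y,y'\in D_x$ and $i$ from Lemma \ref{torus}, and put
$n=|\nu(y')-\nu(y)|$. Since $-\frac12e_i=\frac12e_i$ in $\T^m$, we have
$n\alpha=\frac12e_i+b'$ with
$$\|b'\|_\infty<\frac1{400}+\frac2m\le\delta,\qquad\|b'\|_1<1+2=3.$$
In particular $n\neq0$. As $n\le N_m$, (b) gives
$$\sum_{j>m}\|n\alpha_j\|\le2\alpha_{m+1}N_m<\delta .$$
So $n$ satisfies \eqref{Al}, that is, $n\in S_{\rm Al}$.

We have shown that $X'$ is covered by the finitely many sets
$T^{-a}A\cap T^{-a'}A$ with $a,a'\in[N_m]$ and $|a-a'|\in S_{\rm Al}$. One of
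them has positive measure, and so $\mu(A\cap T^{-n}A)>0$ for some
$n\in S_{\rm Al}$. \qed

\begin{thebibliography}{99}

\bibitem{Alt} D. Altman, {\em On Szemer\'edi's theorem with differences from a
random set}, arXiv:1905.05045.

\bibitem{Al} R. Alweiss, {\em New obstacles to multiple recurrence},
arXiv:2511.21680.

\bibitem{AF} R. Alweiss and S. Farhangi, {\em $2$-large sets and nil-Bohr
recurrence: a disproof of the $2$-large is large conjecture},
arXiv:2610.16605.

\bibitem{BHK} V. Bergelson, B. Host and B. Kra, {\em Multiple recurrence and
nilsequences}, with an appendix by I. Ruzsa, Invent. Math. {\bf 160} (2005),
261--303.

\bibitem{BL} V. Bergelson and A. Leibman, {\em IP$_r^*$-recurrence and
nilsystems}, Adv. Math. {\bf 339} (2018), 642--656.

\bibitem{BG} J. Bri\"et and B. Green, {\em Multiple correlation sequences not
approximable by nilsequences}, arXiv:2010.14960.

\bibitem{Fr} N. Frantzikinakis, {\em Multiple correlation sequences and
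nilsequences}, Invent. Math. {\bf 202} (2015), 875--892.

\bibitem{FLW} N. Frantzikinakis, E. Lesigne and M. Wierdl, {\em Sets of
$k$-recurrence but not $(k+1)$-recurrence}, Ann. Inst. Fourier {\bf 56}
(2006), 839--849.

\bibitem{FK85} H. Furstenberg and Y. Katznelson, {\em An ergodic Szemer\'edi
theorem for IP-systems and combinatorial theory}, J. Analyse Math. {\bf 45}
(1985), 117--168.

\bibitem{FK91} H. Furstenberg and Y. Katznelson, {\em A density version of the
Hales--Jewett theorem}, J. Analyse Math. {\bf 57} (1991), 64--119.

\bibitem{GKR} D. Glasscock, A. Koutsogiannis and F. K. Richter, {\em On
Katznelson's question for skew-product systems}, Bull. Amer. Math. Soc.
{\bf 59} (2022), 569--606.

\bibitem{GRS} R. L. Graham, B. L. Rothschild and J. H. Spencer, {\em Ramsey
theory}, second edition, Wiley, New York, 1990.

\bibitem{Gr} B. Green, {\em On Alweiss's example for multiple recurrence},
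arXiv:2607.24594.

\bibitem{HSY} W. Huang, S. Shao and X. Ye, {\em Nil Bohr-sets and almost
automorphy of higher order}, Mem. Amer. Math. Soc. {\bf 241} (2016), no. 1143;
arXiv:1407.1179.

\bibitem{Ka} Y. Katznelson, {\em Chromatic numbers of Cayley graphs on $\Z$
and recurrence}, Combinatorica {\bf 21} (2001), 211--219.

\bibitem{M} A. I. Mal'cev, {\em On a class of homogeneous spaces}, Izv. Akad.
Nauk SSSR Ser. Mat. {\bf 13} (1949), 9--32.

\bibitem{V} W. A. Veech, {\em The equicontinuous structure relation for
minimal Abelian transformation groups}, Amer. J. Math. {\bf 90} (1968),
723--732.

\end{thebibliography}

\end{document}
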